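\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\DD}{\mathsf D}
\newcommand{\JJ}{\mathsf J}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The sharp mass threshold for long-time continuum limits\\ of twisted Schr\"odinger lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

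\begin{document}
\maketitle

\begin{abstract}
We show that the focusing twisted discrete nonlinear Schr\"odinger equation approximates its continuum limit, with a uniform error bound that is polynomial in time, on the closed ball $\|u_0\|_{L^2}\le\sqrt\pi$. No larger radius is possible, so this completes the focusing-defocusing dichotomy of Choi. The bound also holds, locally uniformly, on an open dense set of focusing data of arbitrary mass. For both signs and every regularity $s>0$, no Fourier filter is needed and the $L^2$ error is $O(h^{\min\{2,s/2\}}\jp t^2)$. The quadratic growth is optimal for smooth data. The main step is a linear bound on the focusing tangent flow, which is proved without Birkhoff coordinates and stays uniform at the marginally stable plane wave.
\end{abstract}

\section{Introduction}

We determine the largest mass up to which a finite-difference lattice follows the focusing magnetic nonlinear Schr\"odinger equation (NLS) with an error that is polynomial in time. The continuum model is
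\begin{equation}\label{nls}
i\partial_tu=-(\partial_x-ia(t))^2u+\mu|u|^2u,\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with $a\in L^\infty(\R;\R)$ and $\mu\in\{\pm1\}$. On the lattice of mesh $h=\pi/M$, $M\in\mathbb N$, consider
\begin{equation}\label{dnls}
i\partial_tu_h=-\Delta_{h,a(t)}u_h+\mu P_\chi(|u_h|^2u_h),\qquad u_h(0)=P_\chi\Pi_hu_0,
\end{equation}
where
\[
\Delta_{h,a}f(x)=h^{-2}\bigl(e^{-iha}f(x+h)-2f(x)+e^{iha}f(x-h)\bigr).
\]
Here $\Pi_h$ takes cell averages, and $P_\chi$ projects onto the frequencies $|hk|\le\Lambda\pi$ for a fixed $0<\Lambda\le1$. The value $\Lambda=1$ gives the unfiltered lattice. Let $\mathcal S_h$ be trigonometric interpolation, and put
\[
e_h=\mathcal S_hu_h-u,\qquad \gamma_{s,\rho}=\min\Bigl\{2,\frac{s-\rho}2\Bigr\},\qquad \|f\|_{L^2}^2=\int_\T|f|^2dx.
\]

Choi \cite[Theorem 1.1]{Choi} proved that $\|e_h(t)\|_{H^\rho}\lesssim h^{\gamma_{s,\rho}}\jp t^p$ on bounded subsets of $H^s$, for some $p=p(s,\rho)$. That theorem uses a filter with $\Lambda<\frac12$ when $s<1$. For $\mu=-1$ it assumes $\|u_0\|_{L^2}\le\epsilon_*$ with an unspecified small $\epsilon_*$. The same paper shows that $\epsilon_*\le\sqrt\pi$ is necessary. It leaves open the intermediate masses, the removal of the filter, and the sharpening of $p$. We address all three questions.

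Throughout, $\X$ is one of the following classes:
\begin{enumerate}[label=(\roman*)]
\item $\mu=1$ and $\X=L^2$;
\item $\mu=-1$ and $\X=\{u\in L^2:\|u\|_{L^2}\le\sqrt\pi\}$;
\item $\mu=-1$ and $\X$ is the set of \emph{standard} potentials.
\end{enumerate}
A potential is standard if the real periodic and antiperiodic eigenvalues of its Zakharov--Shabat operator are double and the non-real ones are simple. These potentials form an open dense subset of $H^n$ for each integer $n\ge0$ \cite[Theorem 1.4]{KLT}.

\begin{theorem}\label{main}
Let $0\le\rho<s$ and $0<\Lambda\le1$. Let $\mathcal A\subseteq\X$ be bounded in $H^s$ and closed in $L^2$. Then
\begin{equation}\label{bound}
\|e_h(t)\|_{H^\rho}\le Ch^{\gamma_{s,\rho}}\jp t^{p},\qquad
p=\begin{cases}2,&\rho=0\text{ or }s\le4,\\ \max\{\frac52,1+\frac\rho2\},&\text{otherwise},\end{cases}
\end{equation}
for all $u_0\in\mathcal A$, $t\in\R$ and $h=\pi/M$. The constant depends only on $\mathcal A,s,\rho,\Lambda$ and an upper bound for $\|a\|_{L^\infty}$.
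\end{theorem}

In cases (i) and (ii) one may take $\mathcal A=\X\cap\{\|u_0\|_{H^s}\le R\}$ for any $R$. Hence the optimal threshold is $\epsilon_*=\sqrt\pi$, and it is attained. Proposition~\ref{sharp} shows that $p=2$ is optimal when $\rho=0$ and $s\ge4$. We make no optimality claim for $p$ in the other cases.

For comparison, the $L^2$ exponents in \cite{Choi} are $\frac92$ or $6$ for $s<1$, and $2+\frac32\lceil s-1\rceil$ for $s\ge1$. The exponent there for $s>1$, $\rho>0$ is $6(s+1)$. For $s\le1$ and some $\rho>0$, the exponents in \cite{Choi} are below $2$, and we do not improve those.

The threshold comes from a stability theorem for the flow $\Phi_t$ of \eqref{nls} with $a=0$.

\begin{theorem}\label{tangent}
For each $u_*\in\X$ there are $r,C>0$ such that $\|D\Phi_t[u]\|_{L^2\to L^2}\le C\jp t$ for all $t\in\R$ and all $u\in\X$ with $\|u-u_*\|_{L^2}<r$.
\end{theorem}

For $\mu=1$ and for small focusing data, this is \cite[Proposition 4.1]{Choi} and the remark after it. The proof there rests on the Birkhoff coordinates of \cite{GK,KLTZ}; see also \cite{FW}. Kappeler and Topalov \cite{KT} constructed such coordinates near focusing potentials with simple periodic spectrum. These results do not cover the ball (ii). Its boundary contains the plane wave $u=2^{-1/2}$, at which the linearization has Jordan blocks in the modes $\pm1$.

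We work instead with squared eigenfunctions. Their role in linear stability, and the link between instability and non-real double points, go back to \cite{EFM,LM}. We show that they span an invariant Lagrangian subspace, with uniform bounds, when the traceless part of the monodromy has only real simple zeros. The tangent flow is then block triangular with bounded diagonal blocks.

To verify the condition on the zeros we use the $L^1$ criterion of Klaus and Shaw \cite{KS}, and Wirtinger's inequality for the tangent of Hasimoto's curve \cite{Has}. The spectral closure conditions for that curve appear in \cite{GS}. In this picture the threshold is the constant in Fenchel's theorem on total curvature. A rescaling of the spectral parameter handles the plane wave itself.

On the unfiltered periodic lattice, error bounds that are exponential in time were obtained in \cite{ChoiF} for $s>\frac13$, following \cite{HKNY}. We reach every $s>0$ by using frequency-dependent time intervals, in the manner of \cite{IKT}, near the inflection points of the dispersion relation. Our modified energy combines a truncated weight as in the $I$-method \cite{CKSTT}, the quartic correction of \cite{Ber,Choi}, and the higher terms of a conservation law of NLS.

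Section~\ref{s2} fixes notation, and Section~\ref{s3} contains the local theory. Theorem~\ref{tangent} is proved in Section~\ref{s4}, which does not use the lattice. Section~\ref{s5} controls Fourier tails, Section~\ref{s6} proves Theorem~\ref{main}, and Section~\ref{s7} treats sharpness.

\section{Analytic framework}\label{s2}

Write $\|f\|=\|f\|_{L^2}$ and $\jp{f,g}=\re\int f\bar g$. The sharp Fourier projections are $P_{\le K}$ and $P_{>K}$. We identify a lattice function with its interpolant, whose frequencies lie in $\{-M,\dots,M-1\}$. Thus $U=\mathcal S_hu_h$ solves
\[
i\partial_tU=\omega_{a(t)}U+\N_h(U),\qquad
\omega_a(k)=\frac4{h^2}\sin^2\frac{h(k-a)}2=(k-a)^2+O(h^2\jp k^4).
\]
Here $\N(f)=\mu|f|^2f$, and $\N_h(f)$ is obtained by evaluating $\N(f)$ on the lattice and applying $P_\chi$. Constants may depend on $\Lambda$ and $\|a\|_{L^\infty}$. By time reversal we consider only $t\ge0$.

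The $k$th Fourier coefficient of $\Pi_hf$ is $\sum_\ell s_h(k+2M\ell)\hat f(k+2M\ell)$, where $s_h(k)=\sin(hk/2)/(hk/2)$. We have $|s_h(k)-1|\lesssim h^2k^2$, and $|s_h(k+2M\ell)|\lesssim|\ell|^{-1}$ for $\ell\ne0$. Together with Jensen's inequality and mass conservation, this gives
\begin{equation}\label{init}
\|U(t)\|\le\|u_0\|,\qquad \|U(0)\|_{H^s}\lesssim\|u_0\|_{H^s},\qquad
\|e_h(0)\|_{H^\rho}\lesssim h^{\min\{2,s-\rho\}}\|u_0\|_{H^s}.
\end{equation}

By \cite{Bou}, $\Phi_t$ is smooth on $L^2$. For $|t|\le1$ its first two derivatives are bounded on bounded sets. Its derivative preserves the symplectic form $\jp{if,g}$. The flow of \eqref{nls} is
\begin{equation}\label{gauge}
\Phi_a(t,t')=\mathcal G_a(t)^{-1}\Phi_{t-t'}\mathcal G_a(t'),\qquad
\mathcal G_a(t)f=e^{i\int_0^ta^2}f\Bigl(\cdot-2\int_0^ta\Bigr).
\end{equation}

For a symbol $b$ and a function $q$, let
\[
\Lambda_{2j}(b;f)=\sum b(k_1,\dots,k_{2j})\prod_{l=1}^j\hat f(k_l)\overline{\hat f(k_{j+l})},\qquad
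\DD q=\sum_{l=1}^j\bigl(q(k_l)-q(k_{j+l})\bigr).
\]
The first sum runs over $\DD k=0$, read modulo $2M$ on the lattice. For each $n\ge1$, NLS has a real conserved quantity \cite{FT}
\begin{equation}\label{En}
E_n(u)=\sum_kk^{2n}|\hat u(k)|^2+\sum_{j=2}^{n+1}\Lambda_{2j}(\beta_{2j};u).
\end{equation}
Here $\beta_{2j}$ is a homogeneous polynomial of degree $2n+2-2j$, symmetric in each group of $j$ variables. In particular, bounded subsets of $H^n$ have bounded orbits, for both signs.

\section{Uniform local theory without Fourier filtering}\label{s3}

In this section $h$ is small. Let $S_h(t)$ be the linear lattice propagator. For a right-continuous $W$ on an interval $I$, let $\|W\|_{V(I)}$ be the sum of $\sup_I\|W\|$ and the $2$-variation of $S_h(t)^{-1}W(t)$ in $L^2$. We use three facts from \cite[Section 2]{HHK}.
\begin{enumerate}[label=(V\arabic*)]
\item If $i\partial_tW=\omega_aW+F$, then $\|W\|_{V(I)}\lesssim\inf_I\|W\|+\sup\{|\int_I\jp{F,\phi}dt|:\|\phi\|_{V(I)}\le1\}$.
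\item An $L^4(I\times\T)$ bound for free solutions extends to $V(I)$.
\item Suppose that a product is bounded in $L^2(I\times\T)$ with constant $C_1$ for free solutions, and with constant $C_2\ge C_1$ for factors in $L^\infty_tL^2_x$. Then it is bounded on $V(I)\times V(I)$ with constant $O(C_1(1+\log(C_2/C_1))^2)$.
\end{enumerate}

Let $\delta$ range over $1,\frac12,\dots,\delta_*$, where $h^{1/2}\le\delta_*<2h^{1/2}$. For $\delta>\delta_*$, let $Q_\delta$ project onto $\delta/2<|\cos hk|\le\delta$. Let $Q_{\delta_*}$ project onto $|\cos hk|\le\delta_*$. Given an interval $J$ with $|J|\le1$, define
\[
\|W\|_X=\sup_{\delta,I}\|Q_\delta W\|_{V(I)},\qquad
\|F\|_{X'}=\sup_{\delta,I}\ \sup_{\|\phi\|_{V(I)}\le1}\Bigl|\int_I\jp{F,Q_\delta\phi}dt\Bigr|,
\]
where $I\subseteq J$ and $|I|\le\delta$. Bounded Fourier multipliers act boundedly on both spaces.

\begin{lemma}
For $I\subseteq J$,
\begin{align}
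\|Q_\delta W\|_{L^4(I\times\T)}&\lesssim(|I|/\delta)^{1/8}\|W\|_X&&\text{if }|I|\le\delta,\label{L4}\\
\|Q_\delta W\,Q_{\delta'}W'\|_{L^2(I\times\T)}&\lesssim|\log h|^2\|W\|_X\|W'\|_X&&\text{if }|I|\le\max\{\delta,\delta'\}.\label{bil}
\end{align}
The same bounds hold with lattice norms on the left.
\end{lemma}

\begin{proof}
Consider the $l$th Fourier coefficient of a product of two free solutions. We have
\begin{equation}\label{pair}
\omega_a(k)+\omega_a(l-k)=\frac4{h^2}-\frac{\cos(hl/2-ha)}{\cos(hl/2)}\,\psi(k),\qquad
\psi(k)=\frac2{h^2}\bigl(\cos hk+\cos h(l-k)\bigr).
\end{equation}
If $|\cos(hl/2)|\gtrsim h^{1/2}$, the quotient of cosines lies in $[\frac12,2]$. As in \cite[Proposition 3.1]{Choi}, it can then be absorbed by a change of the time variable. Almost orthogonality in time bounds the squared $L^2$ norm of the product, for data of norm one, by
\[
C|I|\sup_{l,y}\#\{k:|\psi(k)-y|\le|I|^{-1}\}.
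\]
In this count, $k$ and $l-k$ range over the two Fourier supports.

For $\delta>\delta_*$, split the support of $Q_\delta$ into at most four intervals. If $k$ and $l-k$ lie in one of them, then $|\cos(hl/2)|\simeq\delta$ and $|\psi''|\simeq\delta$. The count is $O(1+(\delta|I|)^{-1/2})$, and (V2) gives \eqref{L4}. For $\delta=\delta_*$ there are $O(\delta_*^{-1})$ frequencies, and Bernstein's inequality suffices.

If $\delta\simeq\delta'$, then \eqref{bil} follows from \eqref{L4}. Let $\delta'\le\delta/8$. Then $|\cos(hl/2)|\gtrsim\delta$ and
\[
|\psi'(k)|\ge h^{-1}|\cos^2hk-\cos^2h(l-k)|\gtrsim\delta^2/h.
\]
On an interval of length at most $\delta'$, the squared constant for free solutions is therefore $O(\delta'+h\delta^{-2})=O(\delta'/\delta)$. Apply (V3) with $C_2\simeq h^{-1/2}$, and sum over $\delta/\delta'$ intervals.

Finally, restricting a product to the lattice identifies at most two of its frequencies at a time. This gives the last assertion.
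\end{proof}

\begin{lemma}\label{tri}
For products taken on the lattice, $\|W_1\overline{W_2}W_3\|_{X'}\lesssim|\log h|^7\prod_j\|W_j\|_X$. Suppose that $0<\eta\le\frac14$ and two factors have frequencies at most $h^{\eta-1}$. Then $|\log h|^7$ can be replaced by $|J|^{1/4}+h^{\eta/8}|\log h|^3$.
\end{lemma}

\begin{proof}
Test against $Q_\delta\phi$ on $I$, and decompose $W_j=\sum Q_{\delta_j}W_j$. Since $|\cos(\theta_1-\theta_2+\theta_3)|\le\sum|\cos\theta_j|$, every nonzero term has some $\delta_j\gtrsim\delta$. Pair that factor with a second one, and pair the third with $Q_\delta\phi$. Two applications of \eqref{bil} prove the first bound.

For the second bound, each low-frequency factor gains $|I|^{1/8}$ in $L^4(I\times\T)$. If $\delta\ge16h^\eta$, the remaining factor contributes only for $\delta_j\simeq\delta$, and we use \eqref{L4} four times. Otherwise, pair one low-frequency factor with $Q_\delta\phi$, which gains $|I|^{1/8}\lesssim h^{\eta/8}$. Use \eqref{bil} for the other pair.
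\end{proof}

Put $c_0=\Lambda/100$. For an integer $n\ge4$, let $\Theta_K$ be the Fourier multiplier $\min\{|k|/K,1\}^n$.

\begin{proposition}\label{local}
Given $n\ge4$ and $\sigma,R>0$, there is $\tau>0$ with the following property for all small $h$. Suppose that $\|U\|\le R$, $1\le K\le c_0/h$, $|J|\le\tau$ and $\sup_J\|\Theta_KU\|\le\varepsilon\le h^\sigma$. Then
\begin{equation}\label{Xb}
\|U\|_X\lesssim1,\qquad\|\Theta_KU\|_X\lesssim\varepsilon.
\end{equation}
If also $n=4$ and $K=h^{-1/2}$, then
\begin{equation}\label{step}
\|U(t)-\Phi_a(t,t')U(t')\|\lesssim\varepsilon+h^2,\qquad t,t'\in J.
\end{equation}
\end{proposition}

\begin{proof}
The norms in \eqref{Xb} depend continuously on the endpoints of $J$. We may therefore assume that they are at most $C_1$ and $C_1\varepsilon$, and improve these bounds.

Take $\eta=\min\{\sigma/(2n),\frac14\}$. Then $\|P_{>h^{\eta-1}}U\|_X\le h^{-n\eta}\|\Theta_KU\|_X\le C_1h^{\sigma/2}$. Split two factors at frequency $h^{\eta-1}$ and apply Lemma~\ref{tri}. It follows that multiplication by two Fourier projections of $U$ maps $X$ to $X'$ with norm $O(C_1^2\tau^{1/4})$, for small $h$. With $U_K=P_{\le K}U$, we obtain
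\[
\|\N_h(U)\|_{X'}\lesssim C_1^3\tau^{1/4},\qquad\|\N_h(U)-\N_h(U_K)\|_{X'}\lesssim C_1^3\tau^{1/4}\varepsilon.
\]
There is no aliasing in $\N_h(U_K)=\N(U_K)$. The Leibniz rule, the Gagliardo--Nirenberg inequality and \eqref{L4} give
\begin{equation}\label{moser}
K^{-n}\|\partial_x^n\N(U_K)\|_{L^{4/3}(J\times\T)}\lesssim K^{-n}\|\partial_x^nU_K\|_{L^4}\|U_K\|_{L^4}^2\lesssim C_1^3\tau^{3/8}\varepsilon.
\end{equation}
By \eqref{L4}, this controls $\|\Theta_K\N(U_K)\|_{X'}$. Now (V1) closes the argument if $C_1$ is large and $\tau$ is small.

For \eqref{step}, note that $U_K$ solves \eqref{nls} with the forcing term
\[
[\omega_a+(\partial_x-ia)^2]U_K+P_{\le K}[\N_h(U)-\N_h(U_K)]-P_{>K}\N(U_K).
\]
Let $V_c(J)$ be defined like $V(J)$, with the continuum propagator. The count above, with $|\psi''|=4$, gives $\|W\|_{L^4}\lesssim\tau^{1/8}\|W\|_{V_c}$. On $|k|\le h^{-1/2}$ the two symbols differ by $O(1)$, so the norms of $V$ and $V_c$ are equivalent there.

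Test the forcing against the unit ball of $V_c(J)$. The first term is $O(\varepsilon+h^2)$ in $L^\infty_tL^2_x$. The second is $O(\varepsilon)$ in $X'$, and the third is controlled by \eqref{moser}. Hence $W=U_K-\Phi_a(\cdot,t')U(t')$ satisfies $\|W\|_{V_c}\lesssim\varepsilon+h^2+\tau^{1/2}\|W\|_{V_c}$. Decrease $\tau$ if necessary, and use $\|U-U_K\|\le\varepsilon$.
\end{proof}

\section{Squared eigenfunctions and tangent flow}\label{s4}

Let $\mu=-1$ and use the variable $\kappa=\sqrt2\,u$. The equation becomes $\kappa_t=i\kappa_{xx}+\frac i2|\kappa|^2\kappa$, and class (ii) becomes $\|\kappa\|^2\le2\pi$. A \emph{tangent solution} is a function $v(t)=D\Phi_t[\kappa]v_0$.

\subsection{The monodromy below the threshold}

Identify $\R^3=\CC\times\R$ with the imaginary quaternions, with basis $e_1,e_2,e_3$. Thus $XY=-X\cdot Y+X\times Y$. Complex-valued functions such as $\kappa$ are horizontal vectors, and multiplication by $i$ acts on them as $\JJ=e_3\times$. For non-real $\xi$ we complexify, keeping all products bilinear. Define
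\[
\Omega=\kappa+\xi e_3,\qquad\Psi_x=\tfrac12\Omega\Psi,\qquad\Psi(0)=1,\qquad\MM(\xi)=\Psi(2\pi)=d(\xi)+m(\xi),
\]
where $d$ is a scalar and $m$ is a vector. Both are entire, both are real on $\R$, and $d^2+m\cdot m=1$. In terms of Pauli matrices this is the Zakharov--Shabat system
\begin{equation}\label{zs}
\Psi_x=-\frac i2\begin{pmatrix}\xi&\bar\kappa\\ \kappa&-\xi\end{pmatrix}\Psi.
\end{equation}
Its periodic and antiperiodic eigenvalues are the zeros of $1-d^2$, with multiplicity \cite{KLT}.

NLS is the compatibility condition of this system with $\Psi_t=\frac12B\Psi$, where $B=(i\kappa_x-\xi\kappa,\frac12|\kappa|^2-\xi^2)$. For smooth solutions it follows that
\begin{equation}\label{lax}
\MM(\xi;\kappa(t))=G(t)\MM(\xi;\kappa(0))G(t)^{-1},\qquad G'=\tfrac12B|_{x=0}\,G,\quad G(0)=1.
\end{equation}
Hence $d$ is conserved, also for $L^2$ solutions. It is invariant under translations and phase rotations as well.

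For a vector-valued $f$, let $Y_f(\xi)=\int_0^{2\pi}\Psi^{-1}f\Psi\,dx$. A variation $\delta\Omega=f$ gives
\begin{equation}\label{var}
\delta\MM=\tfrac12\MM Y_f,\qquad\delta d=-\tfrac12m\cdot Y_f.
\end{equation}
The choice $f=e_3$ gives the derivatives in $\xi$. We also have $(\Psi^{-1}X\Psi)'=\Psi^{-1}(X'-\Omega\times X)\Psi$. For periodic $X$, therefore,
\begin{equation}\label{exact}
Y_{X'-\Omega\times X}=\MM^{-1}X(0)\MM-X(0)=2\MM^{-1}(X(0)\times m).
\end{equation}
For real $\xi$, the curve $\Gamma=\Psi^{-1}e_3\Psi$ lies on the unit sphere and satisfies
\begin{equation}\label{curve}
\Gamma'=\Psi^{-1}(i\kappa)\Psi,\qquad\Gamma(2\pi)=\MM^{-1}\Gamma(0)\MM,\qquad\int_0^{2\pi}\Gamma\,dx=2\MM^{-1}\partial_\xi\MM.
\end{equation}

Call $\kappa$ \emph{regular} if every zero of the vector $m$ is real and simple. Standard potentials are regular, because $1-d^2=m\cdot m$.

\begin{lemma}\label{zeros}
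Let $\|\kappa\|^2\le2\pi$. Then $m$ has no non-real zeros. If $\xi$ is a multiple real zero, then $\xi\in\Z$ and $\kappa=e^{i(\xi x+\theta)}$ for some $\theta$.
\end{lemma}

\begin{proof}
Since $\int|\kappa|\le2\pi$, we can split $[0,2\pi]$ into two intervals, on each of which $\int|\kappa|\le\pi$. Let $A(\xi)$ be the transfer matrix of \eqref{zs} across one of them, of length $\ell$. Let $\im\xi>0$.

For the solution $(\psi_1,\psi_2)$ starting at $(1,0)$, the angle $\varphi=\arctan|\psi_2/\psi_1|$ obeys
\[
\varphi'\le\tfrac12|\kappa|-(\im\xi)\sin\varphi\cos\varphi.
\]
It cannot reach $\pi/2$, so $A_{11}(\xi)\ne0$. This is the criterion of \cite{KS}.

Next, $A_{22}(\xi)=\overline{A_{11}(\bar\xi)}$. The quotient $A_{22}/A_{11}$ is thus holomorphic on the closed upper half-plane and has modulus one on $\R$. By the Riemann--Lebesgue lemma it equals $e^{i\xi\ell}+o(1)$ at infinity. The maximum principle gives $|A_{22}|<|A_{11}|$ for $\im\xi>0$.

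If $m(\xi)=0$, the two transfer matrices satisfy $\tilde A=\pm A^{-1}$. Then $|\tilde A_{11}|=|A_{22}|<|A_{11}|=|\tilde A_{22}|$, which contradicts the same inequality for $\tilde A$. The lower half-plane follows by conjugation.

At a multiple real zero, \eqref{curve} shows that $\Gamma$ is periodic with mean zero. Wirtinger's inequality gives $2\pi=\int|\Gamma|^2\le\int|\Gamma'|^2=\|\kappa\|^2$. Equality holds, so $\Gamma''=-\Gamma$. By \eqref{curve}, $\kappa$ is then continuous and periodic, and $i\kappa'+\xi\kappa-|\kappa|^2e_3=-e_3$. This proves the lemma.
\end{proof}

\begin{lemma}\label{compact}
Let $\kappa_j\to\kappa_*$ in $L^2$ and $t_j\in\R$. Then a subsequence of $\Phi_{t_j}\kappa_j$ converges in $L^2$ to a potential with the same function $d$ as $\kappa_*$.
\end{lemma}

\begin{proof}
Take a weak limit $\kappa$. By the Arzel\`a--Ascoli theorem, the solutions $\Psi$ converge uniformly, so $d(\cdot;\kappa)=d(\cdot;\kappa_*)$. It remains to see that $d$ determines the mass, since convergence of the norms then gives strong convergence.

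At $\xi=iy$, the function $\alpha=e^{-xy/2}\Psi_{11}$ solves
\[
\alpha'(x)=-\frac14\bar\kappa(x)\int_0^xe^{-y(x-x')}\kappa(x')\alpha(x')\,dx',\qquad\alpha(0)=1.
\]
The equations for the second column give $e^{-\pi y}\Psi_{22}(2\pi)=o(1/y)$ as $y\to\infty$. Hence $2e^{-\pi y}d(iy)=1-\|\kappa\|^2/(4y)+o(1/y)$.
\end{proof}

\subsection{Invariant vectors}

Call $\kappa$ \emph{generic} if $m$ has no real zeros. This property depends only on $d$, so the flow preserves it.

Generic potentials are dense. To see this, note that $(\kappa,\xi)\mapsto m\in\R^3$ is a submersion at each of its zeros. Otherwise \eqref{var} would give $\nu\ne0$ such that $\Psi\nu\Psi^{-1}$ is vertical and has mean zero. That is impossible for a continuous vector of constant length. The zero set thus has codimension three in $L^2\times\R$. Its projection to $L^2$ is meagre by the Sard--Smale theorem.

For generic $\kappa$ and real $\xi$, define
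\[
\nu_\xi=m(\xi)/|m(\xi)|,\qquad(z_\xi,w_\xi)=\Psi\nu_\xi\Psi^{-1}.
\]
This is a periodic unit solution of $S'=\Omega\times S$, that is, of
\begin{equation}\label{zw}
z'=i\xi z-i\kappa w,\qquad w'=\im(\bar\kappa z).
\end{equation}
By \eqref{var}, $\jp{f,z_\xi}=\nu_\xi\cdot Y_f(\xi)=-2\,\delta d/|m|$. So $\jp{v(t),z_\xi(\kappa(t))}$ is constant for every tangent solution $v$. Since the flow is symplectic, $iz_\xi(\kappa(t))$ is itself a tangent solution. So is $i\kappa(t)$.

Taking $X=e_3$ and $X=(z_\eta,w_\eta)$ in \eqref{exact} gives
\begin{equation}\label{Yz}
Y_{i\kappa}(\xi)=2\MM(\xi)^{-1}(e_3\times m(\xi)),\qquad
Y_{iz_\eta}(\xi)=2\MM(\xi)^{-1}\Bigl(\nu_\eta\times\frac{m(\xi)-m(\eta)}{\eta-\xi}\Bigr).
\end{equation}
Both vectors are orthogonal to $m(\xi)$, so
\begin{equation}\label{iso}
\jp{i\kappa,z_\xi}=\jp{iz_\eta,z_\xi}=0.
\end{equation}

Let $\xi_n$ be the smallest critical point of $d$ in $[n-\frac13,n+\frac13]$, when there is one. Sums over $n$ are restricted to such indices. On the real axis, $d(\xi)-\cos\pi\xi\to0$ at infinity, uniformly on compact sets of potentials. Hence $\xi_n$ exists for all large $|n|$, with the same uniformity.

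For $\mathbf c=(c_*,(c_n),(c'_\xi))$ in the real space $\R\oplus\ell^2(\Z)\oplus\ell^1(\R)$, define
\[
\TT_\kappa\mathbf c=c_*i\kappa+\sum_nc_niz_{\xi_n}+\sum_\xi c'_\xi iz_\xi,\qquad
p^0_\kappa(f)=\sup_{\xi\in\R}|\jp{f,z_\xi}|+\Bigl(\sum_n\jp{f,z_{\xi_n}}^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{high}
The operator $\TT_\kappa$ and the seminorm $p_\kappa^0$ are bounded in terms of $\|\kappa\|$. Suppose that generic potentials $\kappa_j$ converge in $L^2$, that $f_j$ is bounded in $L^2$, and that $p^0_{\kappa_j}(f_j)\to0$. Then there is a bounded sequence $\mathbf c_j$ such that $r_j=f_j-\TT_{\kappa_j}\mathbf c_j$ is precompact in $L^2$.
\end{lemma}

\begin{proof}
Let $\eta_n=\|e^{-inx}\kappa\|_{H^{-1}}$. Then $\sum\eta_n^2\lesssim\|\kappa\|^2$, and the tails of this series are uniformly small on compact sets.

At $\xi=\xi_n$ we have $\int w=0$ by \eqref{var}. The first equation in \eqref{zw} bounds $e^{-inx}z$ in $H^1$. The second then gives $\|w\|\lesssim\|\bar\kappa z\|_{H^{-1}}\lesssim\eta_n$. Returning to the first equation, the part of $z$ orthogonal to $e^{inx}$ is $O(\|\kappa w\|_{L^1})=O(\eta_n)$ in $L^2$. Since $|z|^2+w^2=1$, there are phases $\theta_n$ with
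\[
\|z_{\xi_n}-e^{i(nx+\theta_n)}\|\lesssim\eta_n.
\]
This proves the bounds.

Take $c_n=\jp{f_j,iz_{\xi_n}}/2\pi$, with the other coefficients zero. By hypothesis,
\[
r_j=f_j-\frac1{2\pi}\sum_n\Bigl(\int f_j\bar z_{\xi_n}\Bigr)z_{\xi_n}+o(1).
\]
The terms with $|n|>N$ add up to $P_{>N}f_j$, with an error that is uniformly small for large $N$. The other terms, and $P_{\le N}f_j$, are bounded in $H^1$.
\end{proof}

\begin{lemma}\label{triang}
Along a generic solution, let $\|\cdot\|_\kappa$ be norms equivalent to the $L^2$ norm, and let $p_\kappa$ be seminorms. Assume that $p_\kappa\circ\TT_\kappa=0$ and that $p_{\kappa(t)}(v(t))$ is constant for tangent solutions $v$. Assume also that, for some $C$ and $\ell$,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $p_\kappa(f)\le C\|f\|_\kappa$ and $\|\TT_\kappa\mathbf c\|_\kappa\le C\|\mathbf c\|$;
\item $\|v(t')\|_{\kappa(t')}\le C\|v(t)\|_{\kappa(t)}$ whenever $0\le t'-t\le\ell$;
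\item if $p_\kappa(f)\le\|f\|_\kappa/C$, then $\|f-\TT_\kappa\mathbf c\|_\kappa\le\frac12\|f\|_\kappa$ for some $\mathbf c$ with $\|\mathbf c\|\le C\|f\|_\kappa$.
\end{enumerate}
Then $\|v(t)\|_{\kappa(t)}\lesssim_C(1+t/\ell)\|v(0)\|_{\kappa(0)}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Apply (c) repeatedly, for as long as its hypothesis holds. This writes any $f$ as $\TT_\kappa\mathbf c+r$, with $\|\mathbf c\|\le2C\|f\|_\kappa$ and $\|r\|_\kappa\le Cp_\kappa(f)$.

Decompose $v(0)$ in this way, evolve the remainder for time $\ell$, decompose again, and continue. All remainders have the same seminorm, so they are $O(\|v(0)\|_{\kappa(0)})$. By (b), so are the successive coefficients $\mathbf c_0,\mathbf c_1,\dots$. Since $\TT_{\kappa(t)}\mathbf c$ is a tangent solution, $v(k\ell)=\TT_{\kappa(k\ell)}(\mathbf c_0+\dots+\mathbf c_k)+r_k$. Conclude with (a) and (b).
\end{proof}

\subsection{Completeness at regular potentials}

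\begin{proposition}\label{reg}
Let generic potentials $\kappa_j$ converge in $L^2$ to a regular potential $\kappa$. Suppose that $\|f_j\|=1$ and $p^0_{\kappa_j}(f_j)\to0$. Then, along a subsequence, $\|f_j-\TT_{\kappa_j}\mathbf c_j\|\le\frac12$ with $\mathbf c_j$ bounded.
\end{proposition}

\begin{proof}
Let $\xi^0$ be a zero of $m=m(\cdot;\kappa)$. It is a limit of local minima of $|m(\cdot;\kappa_j)|^2$ on $\R$. At these minima, $\nu_\xi$ is orthogonal to $\partial_\xi m(\cdot;\kappa_j)$. By a diagonal argument, we may assume for every $\xi^0$ that these directions converge to a unit vector $\nu^0\perp m'(\xi^0)$. We may also assume that $r_j\to r$ in Lemma~\ref{high}.

Let $\mathcal Z$ be the closed real span of all $L^2$ limits of sequences $z_{\eta_j}(\kappa_j)$, $\eta_j\in\R$. By \eqref{iso}, both $r$ and $i\mathcal Z$ are orthogonal to $\mathcal Z$. It suffices to prove $r\in i\mathcal Z$. Indeed, $r$ is then approximated by a finite combination of limits, which lifts to bounded coefficients.

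Let $f$ be the component of $r$ orthogonal to $i\mathcal Z$, and let $g=if$. Then $f,g\perp\mathcal Z$, and we must show that $f=0$.

For the potential $\kappa$, we have $m\cdot Y_f=m\cdot Y_g=0$ on $\R$, and hence on $\CC$. Thus $Y_f\times Y_g=c(\xi)m$ away from the zeros of $m$, with $c$ holomorphic. At a zero $\xi^0$, both $Y_f$ and $Y_g$ are orthogonal to $\nu^0$. By differentiation, both are also orthogonal to $m'(\xi^0)$. So $Y_f\times Y_g$ vanishes at $\xi^0$. The zeros are simple, and therefore $c$ is entire.

Consider $S'=\Omega\times S+f$. A solution is periodic exactly when $\MM^{-1}S(0)\MM-S(0)=Y_f$. If $m\cdot m\ne0$, this holds for
\[
S(0)=-\frac12Y_f+\frac d2\,\frac{m\times Y_f}{m\cdot m}.
\]
For this solution,
\[
F(\xi):=\int_0^{2\pi}g\cdot S\,dx
=\frac{dc-Y_f\cdot Y_g}2+\iint_{0<y<x<2\pi}(\Psi^{-1}g\Psi)(x)\cdot(\Psi^{-1}f\Psi)(y)\,dy\,dx.
\]
Hence $F$ extends to an entire function.

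If $d'(\xi)\ne0$, we can add a multiple of $\Psi m\Psi^{-1}$ to $S=(z,w)$ so that $\int w=0$. This does not change $F$. Eliminating $w$ gives
\[
(\partial_x-\xi\JJ+\mathcal K)z=f,\qquad\mathcal Kz=(\JJ\kappa)\,\partial_x^{-1}(\JJ\kappa\cdot z).
\]
Here $\partial_x^{-1}$ is the multiplier $(ik)^{-1}\mathbf 1_{k\ne0}$, and $\mathcal K$ is compact on $L^2(\T;\CC^2)$.

The normal operator $R_\xi=(\partial_x-\xi\JJ)^{-1}$ has eigenvalues $(i(k\pm\xi))^{-1}$. It tends to zero strongly as $|\xi|\to\infty$ with $\operatorname{dist}(\xi,\Z)\ge\frac12$, so $\|R_\xi\mathcal K\|\to0$. For large $\xi$ in this region we conclude that
\[
F(\xi)=\int g\cdot(1+R_\xi\mathcal K)^{-1}R_\xi f\,dx.
\]
The isolated points excluded above are covered by continuity.

Thus $F\to0$ on the circles $|\xi|=N+\frac12$, and so $F\equiv0$. On the other hand, $\xi R_\xi\to\JJ$ strongly along the imaginary axis. There $\xi F(\xi)\to\int g\cdot\JJ f=\|f\|^2$. Hence $f=0$.
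\end{proof}

\subsection{The marginal plane wave}

In this subsection $\kappa$ is generic, $\|\kappa\|^2\le2\pi$, and $\kappa$ is close in $L^2$ to the circle $\mathcal C=\{e^{i\theta}\}$ of constants. For $\kappa=1$ we have $\Psi=\exp(x(e_1+\xi e_3)/2)$. It follows that
\[
d=\cos\bigl(\pi\sqrt{1+\xi^2}\bigr),\qquad m=-\tfrac\pi2\xi^2e_1+O(\xi^3),
\]
and that, for $f=f_1+if_2$,
\begin{equation}\label{Y0}
Y_f(0)=\int(f_1,\ f_2\cos x,\ -f_2\sin x)\,dx,\qquad
Y_f'(0)=\int(f_2\sin x,\ -f_1\sin x,\ f_1(1-\cos x))\,dx.
\end{equation}

For $\kappa$ near $\mathcal C$, the function $m\cdot m$ has four zeros near $0$, in two non-real conjugate pairs. Let $\xi_c\in\R$ be their mean, and let $\epsilon>0$ be their largest distance from $\xi_c$. Both numbers are conserved, and both tend to zero as $\kappa\to\mathcal C$. Factoring out the four zeros, and using that $m''$ is bounded, we get
\begin{equation}\label{small}
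|m(\xi)|\lesssim\epsilon^2,\qquad|\partial_\xi\MM(\xi)|\lesssim\epsilon\qquad\text{for real }\xi\text{ with }|\xi-\xi_c|\le2\epsilon.
\end{equation}
Define
\begin{equation}\label{weighted}
\|f\|_\kappa=\|f\|+\epsilon^{-1}|Y_f(\xi_c)|,\qquad
p_\kappa(f)=p^0_\kappa(f)+\epsilon^{-1}\sup_{|\xi-\xi_c|\le2\epsilon}|\jp{f,z_\xi}|.
\end{equation}
We have $|\jp{f,z_\xi}|\le|Y_f(\xi_c)|+C|\xi-\xi_c|\|f\|$. Moreover, \eqref{Yz} and \eqref{small} give
\begin{equation}\label{Ysmall}
|Y_{i\kappa}(\xi_c)|\lesssim\epsilon^2,\qquad|Y_{iz_\eta}(\xi_c)|\lesssim\min\{\epsilon,\ \epsilon^2/|\eta-\xi_c|\}.
\end{equation}
So condition (a) of Lemma~\ref{triang} holds uniformly. The mass constraint enters through the next lemma.

\begin{lemma}\label{wirt}
We have $|\xi_c|+\operatorname{dist}_{L^2}(\kappa,\mathcal C)\lesssim\epsilon$. If $\kappa_j\to1$, then along a subsequence
\[
\epsilon^{-2}m(\xi_c+\epsilon\zeta)\to\PP(\zeta)=-\tfrac\pi2\zeta^2e_1+\zeta b+c
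\]
locally uniformly, where $b,c\in\R^3$ and $b\perp e_1$. The real zeros of $\PP$ are simple and lie in $[-1,1]$. If $\PP$ is everywhere parallel to $e_1$, then it has a real zero.
\end{lemma}

\begin{proof}
Take the curve \eqref{curve} at $\xi=\xi_c$. By \eqref{small}, $\Gamma(2\pi)-\Gamma(0)=O(\epsilon^2)$ and $\int\Gamma=O(\epsilon)$. Subtract a linear function of size $O(\epsilon^2)$ to make $\Gamma$ periodic, and let $\Gamma_n$ be the Fourier coefficients of the result. Parseval's identity gives
\[
(2\pi-\|\kappa\|^2)+2\pi\sum_{|n|\ge2}(n^2-1)|\Gamma_n|^2\lesssim\epsilon^2.
\]
Both terms are nonnegative. So $\Gamma=\Gamma^1+O_{H^1}(\epsilon)$, where $(\Gamma^1)''=-\Gamma^1$.

The vector $X=\Psi(\Gamma^1)'\Psi^{-1}$ satisfies
\[
X=i\kappa+O_{L^2}(\epsilon),\qquad X'=\Omega\times X-e_3+O(\epsilon),\qquad X(2\pi)=X(0)+O(\epsilon^2).
\]
Its horizontal part $z$ therefore obeys $z'=i\xi_cz+O_{L^1}(\epsilon)$, so $z=z(0)e^{i\xi_cx}+O(\epsilon)$. Since $\|\kappa\|^2=2\pi+O(\epsilon^2)$, we have $|z(0)|=1+O(\epsilon)$. The condition at $2\pi$ now gives $\xi_c=O(\epsilon)$, and the first assertion follows.

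The convergence to $\PP$ follows from \eqref{small} and Taylor's formula. By Hurwitz's theorem, the four zeros of $\PP\cdot\PP$ have sum zero and largest modulus one. The first fact means $b\perp e_1$. Together, the two facts exclude a double zero of $\PP$.

It remains to exclude $\PP=-\frac\pi2(\zeta^2+\beta^2)e_1$ with $\beta>0$. In that case $\partial_\xi\MM(\xi_c)=o(\epsilon)$. Also $\MM(\xi_c)=-e^{\pi\alpha\nu}$, where $\alpha/\epsilon^2\to\beta^2/2$ and the unit vectors $\nu$ tend to $e_1$.

The unit vector $\tilde\Gamma=e^{\alpha x\nu/2}\Gamma e^{-\alpha x\nu/2}$ is then periodic, with mean $o(\epsilon)$. Wirtinger's inequality gives $\int|\tilde\Gamma'|^2\ge2\pi-o(\epsilon^2)$. But $\Gamma$ converges in $H^1$ to a great circle satisfying $\Gamma'=-e_1\times\Gamma$. Hence
\[
\int|\tilde\Gamma'|^2=\int|\Gamma'+\alpha\nu\times\Gamma|^2=\|\kappa_j\|^2-4\pi\alpha(1+o(1)).
\]
This contradicts $\|\kappa_j\|^2\le2\pi$.
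\end{proof}

\begin{lemma}\label{short}
Suppose that the orbit of $\kappa$ stays close to $\mathcal C$. For $0\le t\le1/\epsilon$, tangent solutions satisfy
\[
\|v(t)\|_{\kappa(t)}\lesssim\|v(0)\|_{\kappa(0)},\qquad\|v(t)\|\lesssim\jp t\|v(0)\|.
\]
\end{lemma}

\begin{proof}
We first show that $G(t)$ in \eqref{lax} is Lipschitz in $\kappa(0)$ on bounded sets of $L^2$, for $|t|\le1$ and real $|\xi|\le1$. Choose a nonnegative bump function $\chi$ of integral one, supported so close to $0$ that $N=\int\chi\Psi\,dx$ satisfies $|N-1|\le\frac12$. The function $\Psi G$ solves both Lax equations, so
\[
(NG)'=\frac12\Bigl(\int\chi B\Psi\,dx\Bigr)N^{-1}\,NG.
\]
After integrating the term $\kappa_x$ by parts, the coefficient is bounded and Lipschitz in $\kappa(t)\in L^2$. Gr\"onwall's inequality proves the claim, and \eqref{lax} extends to $L^2$ data.

Let $y(t)=|Y_{v(t)}(\xi_c)|=2|\delta\MM(\xi_c;\kappa(t))|$. Conjugation by $G$ is an isometry and fixes scalars. Differentiating \eqref{lax} and using $|m(\xi_c)|\lesssim\epsilon^2$, we obtain
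\begin{equation}\label{rec1}
y(t')\le y(t)+C\epsilon^2\|v(t)\|,\qquad0\le t'-t\le1.
\end{equation}

In the rotating frame, the linearization about $e^{it/2}$ is $\partial_t\hat f_1=n^2\hat f_2$, $\partial_t\hat f_2=(1-n^2)\hat f_1$. Let
\[
\|f\|_\circ^2=\sum_{|n|\le1}(|\hat f_1|^2+|\hat f_2|^2)+\sum_{|n|\ge2}\bigl((1-n^{-2})|\hat f_1|^2+|\hat f_2|^2\bigr).
\]
The second sum is conserved. The low modes move at a speed controlled by the conserved coefficients $\hat f_1(0)$ and $\hat f_2(\pm1)$. By \eqref{Y0}, these have size comparable to $|Y_f(0)|$.

By Lemma~\ref{wirt}, $\kappa(t)=e^{i\theta(t)}+O_{L^2}(\epsilon)$ and $\xi_c=O(\epsilon)$. Put $N_v(t)=\|e^{-i\theta(t)}v(t)\|_\circ$. Comparing with the plane wave over one time step gives
\begin{equation}\label{rec2}
N_v(t')\le(1+C\epsilon)N_v(t)+Cy(t),\qquad0\le t'-t\le1.
\end{equation}
By \eqref{rec1} and \eqref{rec2}, $N_v+\epsilon^{-1}y$ grows by at most a factor $1+C\epsilon$ per step. This is the first bound. It implies $y(t)\lesssim y(0)+\epsilon\|v(0)\|\lesssim\|v(0)\|$. Iterating \eqref{rec2} then gives the second bound.
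\end{proof}

\begin{proposition}\label{crit}
Let $\kappa_j\to1$ be generic, with $\|\kappa_j\|^2\le2\pi$. Suppose that $\|f_j\|_{\kappa_j}=1$ and $p_{\kappa_j}(f_j)\to0$, in the notation \eqref{weighted}. Then, along a subsequence, $\|f_j-\TT_{\kappa_j}\mathbf c_j\|_{\kappa_j}\le\frac12$ with $\mathbf c_j$ bounded.
\end{proposition}

\begin{proof}
Take $\PP$ from Lemma~\ref{wirt} and $r_j$ from Lemma~\ref{high}. The norms $\|r_j\|_{\kappa_j}$ are bounded, and $p_{\kappa_j}(r_j)\to0$. Along a subsequence, $r_j\to r$ in $L^2$ and
\[
\epsilon^{-1}Y_{r_j}(\xi_c+\epsilon\sigma)\to y_0+\sigma y_1
\]
locally uniformly in $\sigma$. For the potential $1$ we have $Y_r(0)=0$ and $y_1=Y_r'(0)$. So $y_1\perp e_1$ by \eqref{Y0}. We call $(y_0,y_1)\in\R^3\times e_1^\perp$ the \emph{profile} of the sequence. A subscript $\perp$ denotes projection onto $e_1^\perp$.

\emph{Step 1: constraints on the profile.} As in Proposition~\ref{reg}, we may assume that the directions $\nu_\xi$, at minima of $|m|$ corresponding to a real zero $\zeta_0$ of $\PP$, converge to a unit vector orthogonal to $\PP'(\zeta_0)$.

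Let $\mathcal D$ be the set of limits $(\zeta,\nu)$ of sequences $(\zeta_j,\nu_{\xi_c+\epsilon\zeta_j})$ with $|\zeta_j|\le2$. Let
\[
\mathcal V=\operatorname{span}\{(\nu,\zeta\nu_\perp):(\zeta,\nu)\in\mathcal D\}\subseteq\R^3\times e_1^\perp.
\]
Since $p_{\kappa_j}(r_j)\to0$, we have $\nu\cdot(y_0+\zeta y_1)=0$ on $\mathcal D$. So the profile lies in $\mathcal V^\perp$.

We claim that $\dim\mathcal V\ge3$. The space $\mathcal V$ contains the coefficients of the polynomial $(\PP,\zeta\PP_\perp)$, namely
\[
(-\tfrac\pi2e_1,b),\qquad(b,c_\perp),\qquad(c,0).
\]
Suppose first that $\PP$ has no real zero. Then $\PP_\perp\not\equiv0$ by Lemma~\ref{wirt}. A linear relation between these vectors, with coefficients $\lambda_2,\lambda_1,\lambda_0$, gives $\lambda_1b+\lambda_0c_\perp=\lambda_2b+\lambda_1c_\perp=0$. Hence $\lambda_1^2=\lambda_0\lambda_2$. A nontrivial relation must then have $\lambda_0\ne0$, and its first component says that $\PP(\lambda_1/\lambda_0)=0$. So the three vectors are independent.

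Suppose next that $\PP(\zeta_0)=0$ for a real $\zeta_0$. Then $\mathcal V$ contains $(\nu,\zeta_0\nu_\perp)$ for $\nu=\PP'(\zeta_0)$ and for a unit vector orthogonal to it. Any $(\zeta,\nu)\in\mathcal D$ with $\zeta\ne\zeta_0$ and $\nu_\perp\ne0$ gives a third independent vector. If $b\ne0$, every $\zeta\ne\zeta_0$ in $[-2,2]$ provides one. If $b=0$, then $\PP=-\frac\pi2(\zeta^2-\zeta_0^2)e_1$, and the second zero $-\zeta_0$ provides one. The claim follows, and $\dim\mathcal V^\perp\le2$.

\emph{Step 2: the modes $|n|\le1$.} Let $(\zeta,\nu)\in\mathcal D$. The corresponding vectors $iz_{\xi_c+\epsilon\zeta_j}$ converge in $L^2$. By \eqref{Yz} and $\MM\to-1$, their profile is
\[
(2\nu\times b-\pi\zeta\nu_\perp\times e_1,\ -\pi\nu\times e_1).
\]
It lies in $\mathcal V^\perp$ by \eqref{iso}. It is also the image of $(\nu,\zeta\nu_\perp)$ under a linear map on $\R^3\times e_1^\perp$ whose kernel has dimension at most one. By Step 1, these profiles therefore span $\mathcal V^\perp$.

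Subtracting a fixed finite combination of such vectors from $r_j$, we may assume that the profile is zero. Subtracting a multiple of $i\kappa_j$, we may also assume that $\int\im r=0$. By \eqref{Ysmall}, this does not change the profile. Now \eqref{Y0} shows that $\hat r(n)=0$ for $|n|\le1$.

\emph{Step 3: the modes $|n|\ge2$.} For $n\ge2$ we have $\xi_{\pm n}\to\pm\sqrt{n^2-1}$. Solve \eqref{zw} with $\kappa=1$ and $\int w=0$. Along a diagonal subsequence, this shows that
\[
z_{\xi_{\pm n}}\to z_n^\pm=i\cos(nx+\theta_n^\pm)\mp\sqrt{1-n^{-2}}\,\sin(nx+\theta_n^\pm).
\]
These two vectors are independent over $\R$, and $\jp{iz_n^+,z_n^-}=0$. They lie in the four-dimensional real space $\CC e^{inx}+\CC e^{-inx}$. Their orthogonal complement in that space is thus spanned by $iz_n^\pm$.

Since $r\perp z_n^\pm$, we can approximate $r$ in $L^2$ by finite combinations of the $iz_n^\pm$. By \eqref{Ysmall}, the sequences $iz_{\xi_{\pm n}}$ have zero profile. The approximation therefore holds in $\|\cdot\|_{\kappa_j}$ for large $j$.
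\end{proof}

\subsection{Proof of Theorem~\ref{tangent}}

Suppose that the theorem fails. Then there are $u_j\to u_*$ in $\X$ with $\sup_t\jp t^{-1}\|D\Phi_t[u_j]\|\to\infty$. In case (i) this contradicts \cite[Proposition 4.1]{Choi}, which gives a uniform linear bound on each compact subset of $L^2$.

Let $\mu=-1$. The supremum is lower semicontinuous in $u_j$, so we may take $\kappa_j=\sqrt2u_j$ generic.

Suppose first that $\kappa_*=\sqrt2u_*$ is regular. By Lemma~\ref{compact}, every sequence $\Phi_{t_j}\kappa_j$ has a limit point with the same $d$ as $\kappa_*$. That limit is regular. In case (iii) it is standard. In case (ii) we use Lemma~\ref{zeros}, together with the fact that $1-d^2$ determines the multiplicities of the real zeros of $m$.

Apply Lemma~\ref{triang} with the $L^2$ norm, the seminorm $p^0_\kappa$, and $\ell=1$. Conditions (a) and (b) hold uniformly. Condition (c) holds with one constant along the orbits of all $\kappa_j$ with $j$ large, since a sequence of counterexamples would contradict Proposition~\ref{reg}. So $\|D\Phi_t[\kappa_j]\|\lesssim\jp t$, a contradiction.

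If $\kappa_*$ is not regular, we are in case (ii), and $\kappa_*=e^{i(nx+\theta)}$ by Lemma~\ref{zeros}. A Galilean transformation and a phase rotation reduce to $\kappa_*=1$. By Lemmas~\ref{zeros} and~\ref{compact}, $\sup_t\operatorname{dist}(\Phi_t\kappa_j,\mathcal C)\to0$.

Apply Lemma~\ref{triang} with \eqref{weighted} and $\ell=1/\epsilon$. Condition (b) is Lemma~\ref{short}. Condition (c) follows as before, from Proposition~\ref{crit} and a phase rotation. For $t\ge1/\epsilon$ we obtain
\[
\|v(t)\|\le\|v(t)\|_{\kappa(t)}\lesssim\epsilon t\,\|v(0)\|_{\kappa(0)}\lesssim t\|v(0)\|.
\]
Lemma~\ref{short} covers $t\le1/\epsilon$. This is again a contradiction.\qed

\medskip
We return to the variable $u$ and to both signs.

\begin{corollary}\label{stab}
Let $\mathcal A\subseteq\X$ be compact in $L^2$. There is $r>0$ such that the following holds for every solution of \eqref{nls} with $u_0\in\mathcal A$. The set $\mathcal O(t')=\{f\in\X:\|f-u(t')\|<r\}$ is convex, and in cases (i) and (iii) it is a full ball. For $f\in\mathcal O(t')$, integers $n\ge0$ and $0\le\rho\le n$,
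\[
\|D\Phi_a(t,t')[f]\|_{H^\rho\to H^\rho}\le C\jp{t-t'},
\]
where $C$ depends only on $\mathcal A$, $n$ and a bound for $\|f\|_{H^n}$.
\end{corollary}

\begin{proof}
The orbits from $\mathcal A$, with their translates and phase rotations, have compact closure in $\X$. For $\mu=-1$ this follows from Lemma~\ref{compact}. For $\mu=1$ it follows from the Birkhoff representation \cite[Lemmas 4.1 and 4.2]{Choi}. Theorem~\ref{tangent} and \eqref{gauge} now give $r$ and the case $n=0$.

For $n\ge1$ we use the recursion operator of NLS \cite{Mag}. Let $u$ solve NLS with $a=0$, and write the linearized equation as $v_t=\mathcal Lv$. Put
\[
\varrho=\re(\bar uv),\qquad\jmath=\im(\bar uv_x-\bar u_xv),\qquad\mathcal R_uv=iv_x-2i\mu u\,\partial_x^{-1}\varrho.
\]
Then $\varrho_t=-\jmath_x$. The means $\varrho_0$ and $\jmath_0$ are conserved, being variations of mass and momentum. Direct computation gives
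\begin{align*}
(\partial_t-\mathcal L)(iv_x)&=\mu\bigl[(|u|^2)_xv+2u_x\varrho+2u\varrho_x-2iu\im(\bar uv_x)\bigr],\\
(\partial_t-\mathcal L)(iu\,\partial_x^{-1}\varrho)&=-iu(\jmath-\jmath_0)+2u_x(\varrho-\varrho_0)+u\varrho_x.
\end{align*}
Hence $(\partial_t-\mathcal L)\mathcal R_uv=\mu(4\varrho_0u_x-2i\jmath_0u)$. Since $u_x$ and $iu$ solve the linearized equation,
\[
\mathcal R_{u(t)}v(t)=D\Phi_t[u(0)]\,\mathcal R_{u(0)}v(0)+\mu t\bigl(4\varrho_0u_x(t)-2i\jmath_0u(t)\bigr).
\]
The orbit is bounded in $H^n$, so $\mathcal R_u-i\partial_x$ is bounded on $H^{k-1}$ for $1\le k\le n$. The linear bound in $H^{k-1}$ therefore implies the linear bound in $H^k$. Induction and interpolation finish the proof.
\end{proof}

\section{Modified energies and Fourier tails}\label{s5}

Recall that $\Theta_K=\min\{|k|/K,1\}^n$ and $c_0=\Lambda/100$.

\begin{proposition}\label{tails}
Let $n\ge4$ and $\sigma,R>0$, and let $h$ be small. Suppose that $\|U\|\le R$, $1\le K\le c_0/h$ and $\varepsilon\ge\|\Theta_KU(0)\|+K^{-n}$. Assume one of the following:
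\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $K\ge h^{-1/2}$, $\varepsilon\le h^\sigma$ and $T=\infty$;
\item $\|U(t)\|_{H^1}\le R$ on $[0,T]$.
\end{enumerate}
Then $\|\Theta_KU(t)\|\le C\varepsilon$ for $0\le t\le\min\{T,c\,\varepsilon^{-2/n}\}$. The constants $c,C>0$ do not depend on $h,K,\varepsilon,T$.
\end{proposition}

\begin{proof}
Let $q(k)=q_0(k/K)$, where $q_0$ is smooth, even and positive away from $0$. We require $q_0(y)=y^{2n}$ for $|y|\le\frac12$ and $q_0(y)=1$ for $|y|\ge1$. Then
\[
Q(U)=\sum q(k)|\hat U(k)|^2\simeq\|\Theta_KU\|^2,\qquad\frac d{dt}Q(U)=\frac{i\mu}2\Lambda_4(\DD q;U).
\]
After multiplying $\varepsilon$ by a constant, we may assume that $Q(U(0))\le\varepsilon^2$ and that $L=K\varepsilon^{1/n}$ exceeds a large constant. By mass conservation, we may also assume that $\varepsilon$ is small. In particular $L\le K$.

We work under the bootstrap hypothesis $Q\le4\varepsilon^2$. It suffices to find $\mathcal E$ such that
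\begin{equation}\label{goal}
|\mathcal E-Q|\lesssim\varepsilon^2/L,\qquad\Bigl|\int_J\frac{d\mathcal E}{dt}dt\Bigr|\lesssim(L/K)^2\varepsilon^2=\varepsilon^{2+2/n}
\end{equation}
on intervals with $|J|\le\tau$. Indeed, summing over intervals then gives $Q\le3\varepsilon^2$ in the stated range.

\emph{Construction.} Let $A=P_{\le10K}U$ and $Z=U-A$. Since $\|A\|_{H^n}\lesssim L^n$, interpolation gives
\[
\|A\|_{H^r}\lesssim L^r\quad(0\le r\le n),\qquad\|\hat A\|_{\ell^1}\lesssim L^{1/2},\qquad\|\jp k\hat A\|_{\ell^1}\lesssim L^{3/2}.
\]
Let $k_*=\max_l\jp{k_l}$. The two largest frequencies are comparable, so Young's inequality yields
\begin{equation}\label{young}
|b|\lesssim k_*^{2r},\quad0\le r\le n\qquad\Longrightarrow\qquad|\Lambda_{2j}(b;A)|\lesssim L^{2r+j-1}.
\end{equation}

Divide the quadruples $k_1+k_2\equiv k_3+k_4$ into three regions. In region I, all $|k_l|\le10K$. Region II consists of the other quadruples with $|k_1|,|k_2|\le K$ or $|k_3|,|k_4|\le K$. Region III is the rest.

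On I and II, put $b=\frac\mu2\DD q/\DD\omega_0$. On I we interpret the quotient, as in \cite[Lemma 5.2]{Choi}, through the identity
\[
\DD f=(k_1-k_3)(k_1-k_4)\int_0^1\!\!\int_0^1f''\bigl(k_2+y(k_1-k_3)+y'(k_1-k_4)\bigr)\,dy\,dy'.
\]
The argument of $f''$ is a convex combination of the $k_l$, and $\omega_0''=2\cos hk$. Hence $|b|\lesssim K^{-2n}k_*^{2n-2}$ on I. Conservation of \eqref{En} forces $\beta_4=\frac\mu2\DD k^{2n}/\DD k^2$. So, when all $|k_l|\le K/2$,
\begin{equation}\label{b4}
b=K^{-2n}\bigl(\beta_4+O(h^2k_*^{2n})\bigr).
\end{equation}
On II, the two large frequencies are comparable and exceed $8K$ in modulus. There $|\DD\omega_0|\simeq k_*^2$, and $|b|\lesssim k_*^{-2}$. Define
\[
\mathcal E=Q(U)+\mathcal C(A)+\Lambda_4(b\mathbf 1_{\mathrm{II}};U),\qquad
\mathcal C(A)=\Lambda_4(b;A)+K^{-2n}\sum_{j=3}^{n+1}\Lambda_{2j}(\beta_{2j};A).
\]
By \eqref{young}, the term of degree $2j$ in $\mathcal C$ is $O(\varepsilon^2L^{1-j})$. The term from II is $O(K^{-2}L\varepsilon^2)$. This proves the first part of \eqref{goal}.

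\emph{The forcing.} Let $G=\N_h(U)-\N(A)$. In case (a), \eqref{L4} and \eqref{Xb} give
\[
\|Z\|_{L^4(J\times\T)}^2\lesssim h^{-1/4}\varepsilon^2\le K^{1/2}\varepsilon^2\le L^{1/2}\varepsilon.
\]
In case (b), the same final bound follows from the Gagliardo--Nirenberg inequality. Estimate the terms of $G$ of types $A^2Z$ and $AZ^2$ in $L^2$, and the term $Z^3$ in $L^1$, using lattice norms. We get
\begin{equation}\label{G}
\int_J\|\jp{k/K}^{-1}\hat G\|_{\ell^2}\,dt\lesssim L\varepsilon+(L^{1/2}+K^{1/2}\varepsilon)\|Z\|_{L^4(J\times\T)}^2\lesssim L\varepsilon.
\end{equation}
The derivative of $\mathcal E$ is the sum of four contributions.

\emph{1. Region III in $dQ/dt$.} If $\DD q\ne0$ here, there are two possibilities. Either exactly one frequency $k_l$ lies in $[-K,K]$, and $\DD q=\pm(q(k_l)-1)$. Or exactly two do, on opposite sides of the momentum relation, and $\DD q=q(k_l)-q(k_{l'})$.

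The contribution is thus a finite sum of integrals of four factors. One factor is a bounded multiplier applied to $P_{\le K}U$, and the other three are bounded multipliers applied to $\Theta_KU$. In case (a), Lemma~\ref{tri} and \eqref{Xb} bound the integral over $J$ by $C|\log h|^7\varepsilon^3\lesssim\varepsilon^{5/2}$. In case (b), the bound $C\varepsilon^{5/2}$ follows from $\|f\|_{L^\infty}^2\lesssim\|f\|\|f\|_{H^1}$. Since $n\ge4$, this is enough.

\emph{2. The derivative of $Q(A)+\mathcal C(A)$ along $iA_t=\omega_aA+P_{\le10K}\N(A)$.} This includes region I of $dQ/dt$. By \eqref{pair}, on I and II,
\begin{equation}\label{twist}
|b\,\DD(\omega_a-\omega_0)|\lesssim h^2\jp l\,|\DD q|,
\end{equation}
where $l$ is the smallest representative of $k_1+k_2$ modulo $2M$. The left side is the modulus of the quartic symbol that remains after cancellation.

On I, we have $|\DD q|\lesssim K^{-2n}k_*^{2n-2}|k_1-k_3||k_1-k_4|$. One of $|k_1+k_2|$, $|k_1-k_3|$, $|k_1-k_4|$ is at most twice the third largest frequency. So the quartic term is
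\[
O\bigl(h^2K^{-2n}\|A\|_{H^n}^2\|\jp k\hat A\|_{\ell^1}\|\hat A\|_{\ell^1}\bigr)=O(h^2L^2\varepsilon^2).
\]
This is acceptable because $h\le K^{-1}$.

For $3\le j\le n+2$, we claim that the symmetrized symbol of degree $2j$ is $O(K^{-2n-2}k_*^{2n+6-2j})$. Each individual term is $O(K^{-2n}k_*^{2n+4-2j})$, which suffices if some $|k_l|>K/6$.

If all $|k_l|\le K/6$, the projection is inactive and \eqref{b4} applies. Moreover $\DD\omega_a=\DD k^2+O(h^2k_*^4)$, because $\DD k=0$. The main terms cancel by conservation of $E_n$. What remains is $O(h^2K^{-2n}k_*^{2n+6-2j})$, and the claim follows. By \eqref{young}, degree $2j$ contributes $O(K^{-2}L^{5-j}\varepsilon^2)$.

\emph{3. The derivative of $\mathcal C(A)$ in the direction $-iP_{\le10K}G$.} Let $r=2n+2-2j\le2n-2$. Then $\|A\|_{H^r}\lesssim L^r(K/L)^{n-2}$. The term of degree $2j$ is therefore bounded by
\[
CK^{-2n}\|A\|_{H^r}L^{j-1}\|P_{\le10K}G\|\lesssim K^{-2}L\varepsilon\|P_{\le10K}G\|.
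\]
Now apply \eqref{G}.

\emph{4. Region II.} By \eqref{twist}, the remaining quartic term is $O(h^2L^2\varepsilon^2)$. It remains to insert $\N_h(U)=\N(A)+G$ into $\Lambda_4(b\mathbf 1_{\mathrm{II}};U)$. Insertion at a large frequency and at a small frequency gives, respectively,
\[
CK^{-2}L\varepsilon\bigl(\|P_{>8K}\N(A)\|+\|\jp{k/K}^{-1}\hat G\|_{\ell^2}\bigr),\qquad
CK^{-2}L^{1/2}\varepsilon^2\bigl(L^{3/2}+K^{1/2}\|P_{\le K}G\|\bigr).
\]
We have $\|P_{>8K}\N(A)\|\lesssim L\varepsilon$ and $K^{1/2}\varepsilon\le L^{1/2}$. By \eqref{G}, both integrals over $J$ are $O(K^{-2}L^2\varepsilon^2)$. This proves \eqref{goal}.
\end{proof}

\section{Proof of the main result}\label{s6}

The set $\mathcal A$ is compact in $L^2$. Take $r$ from Corollary~\ref{stab}. By \eqref{init}, $U(t)\in\mathcal O(t)$ whenever $\|e_h(t)\|<r$. We may assume $s\le\rho+4$, since lowering $s$ to $\rho+4$ changes neither $\gamma_{s,\rho}$ nor $p$.

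It is also enough to treat small $h$. Indeed, \eqref{bound} for one mesh gives $\|u(t)\|_{H^\rho}\lesssim\jp t^p$. Mass conservation then handles the finitely many larger meshes.

\subsection{The \texorpdfstring{$L^2$}{L2} estimate}

Let $s\le4$. If $h^{s/2}\jp t^2$ exceeds a small constant $c_1$, the estimate follows from mass conservation. Assume that $h^{s/2}\jp t^2\le c_1$.

Apply Proposition~\ref{tails}(a) with $n=4$, $K=h^{-1/2}$ and $\varepsilon\simeq h^{s/2}$. It gives $\|\Theta_KU\|\lesssim h^{s/2}$ on $[0,t]$. Divide this interval at points $t_j$ into $O(\jp t)$ pieces of length at most $\tau$. By \eqref{step},
\[
\|U(t_{j+1})-\Phi_a(t_{j+1},t_j)U(t_j)\|\lesssim h^{s/2}.
\]

Suppose inductively that $\|e_h(t_j)\|<r/2$ for $j<N$. Write
\[
e_h(t_N)=\Phi_a(t_N,0)U(0)-\Phi_a(t_N,0)u_0+\sum_{j<N}\bigl[\Phi_a(t_N,t_{j+1})U(t_{j+1})-\Phi_a(t_N,t_j)U(t_j)\bigr].
\]
For $j+1<N$, both $U(t_{j+1})$ and $\Phi_a(t_{j+1},t_j)U(t_j)$ lie in the convex set $\mathcal O(t_{j+1})$. The term with $j+1=N$ needs no stability estimate. Corollary~\ref{stab} and \eqref{init} give $\|e_h(t_N)\|\lesssim h^{s/2}\jp t^2$, which is less than $r/2$ if $c_1$ is small. This closes the induction. Thus, for all $t$,
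\begin{equation}\label{L2}
\|e_h(t)\|\lesssim h^{s/2}\jp t^2.
\end{equation}

\subsection{Sobolev estimates}

Let $s\le4$. For all $K\ge h^{-1/2}$ and all $t$,
\begin{equation}\label{tail}
\|P_{>K}U(t)\|\lesssim K^{-s}\jp t^2.
\end{equation}
For $K\le c_0/h$, this follows from Proposition~\ref{tails}(a) when the right side is small, and from mass conservation otherwise. It extends to larger $K$ because $U$ has no frequencies beyond $\pi/h$.

The same bound holds for $u$. To see this, apply \eqref{L2} and \eqref{tail} on an auxiliary mesh $h'$ with $K/2\le h'^{-1/2}\le K$. Summing over dyadic $K\ge h^{-1/2}$, we obtain
\[
\|e_h(t)\|_{H^\rho}\lesssim h^{-\rho/2}\|e_h(t)\|+\sum_KK^{\rho-s}\jp t^2\lesssim h^{(s-\rho)/2}\jp t^2.
\]

Now let $4<s\le\rho+4$, and put $n=\lfloor s\rfloor$ and $\gamma=\gamma_{s,\rho}$. Apply Proposition~\ref{tails}(a) with $K=c_0/h$ and $\varepsilon\simeq h^n$. It gives
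\[
\|U(t)\|_{H^n}\lesssim1,\qquad t\le ch^{-2}.
\]
On this interval, apply Proposition~\ref{tails}(b) with order $n+1$, dyadic $K$, and $\varepsilon_K=\|\Theta_KU(0)\|+K^{-n-1}$. Since $s<n+1$, we have $\sum_KK^{2s}\varepsilon_K^2\lesssim1$. The conclusion is therefore available at time $t$ for all $K\ge K_*:=C\jp t^{(n+1)/(2s)}$. Using the $H^n$ bound below $K_*$, and $(n+1)(s-n)\le s$, we get
\begin{equation}\label{Hs}
\|U(t)\|_{H^s}\lesssim K_*^{s-n}\lesssim\jp t^{1/2},\qquad t\le ch^{-2}.
\end{equation}
Letting $h\to0$ and using \eqref{L2} with $s=4$, we also get $\|u(t)\|_{H^s}\lesssim\jp t^{1/2}$ for all $t$.

The function $U$ solves \eqref{nls} with the forcing term
\[
F=[\omega_a+(\partial_x-ia)^2]U+\N_h(U)-\N(U).
\]
The difference $\N_h(U)-\N(U)$ involves only the frequencies $|k|\ge\Lambda M$ of $\N(U)$. Hence
\[
\|F\|_{H^{s-4}}\lesssim h^2\|U\|_{H^s}+h^4\|\N(U)\|_{H^s}\lesssim h^2\jp t^{1/2}.
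\]
Variation of constants gives
\begin{equation}\label{voc}
e_h(t)=\Phi_a(t,0)U(0)-\Phi_a(t,0)u_0+\int_0^tD\Phi_a(t,t')[U(t')]\bigl(-iF(t')\bigr)dt'.
\end{equation}

If $h\jp t$ is small, then $U(t')\in\mathcal O(t')$ on $[0,t]$, by \eqref{L2} with $s=4$. Corollary~\ref{stab} then yields $\|e_h(t)\|_{H^{s-4}}\lesssim h^2\jp t^{5/2}$. Interpolating with the $H^s$ bounds gives
\[
\|e_h(t)\|_{H^\rho}\lesssim(h\jp t)^\gamma\jp t^{1/2}.
\]
For $h^{-1}\lesssim t\le ch^{-2}$, the same estimate follows directly from the $H^s$ bounds. For $t\ge ch^{-2}$,
\[
\|e_h(t)\|_{H^\rho}\lesssim h^{-\rho}+t^{1/2}\lesssim h^\gamma\bigl(t^{(\gamma+\rho)/2}+t^{(\gamma+1)/2}\bigr).
\]
Since $\gamma\le2$, Theorem~\ref{main} follows.\qed

\section{Obstructions and sharpness}\label{s7}

\subsection{The mass threshold}

The next statement is due to Choi \cite[Proposition 7.1 and Remark 7.1]{Choi}. We include a short variant of that aliasing argument, which applies to every $\Lambda$.

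\begin{proposition}
Let $\mu=-1$, $0\le\rho<s$ and $\epsilon_*>\sqrt\pi$. There is $R$ such that no estimate $\|e_h(t)\|_{H^\rho}\le Ch^\theta\jp t^p$ with $\theta>0$ holds for all $t$, all small $h$, and all data with $\|u_0\|\le\epsilon_*$ and $\|u_0\|_{H^s}\le R$.
\end{proposition}

\begin{proof}
Choose $A>0$ with $\frac12<A^2<\min\{2,\epsilon_*^2/2\pi\}$, and let $\delta=h^s/(2M+1)$. The data
\[
A+h^s\cos((2M+1)x)\qquad\text{and}\qquad A-\delta\cos x
\]
are bounded in $H^s$, and have $L^2$ norm below $\epsilon_*$ for small $h$. They have the same cell averages, and hence the same lattice solution. By \eqref{gauge}, we may take $a=0$ when comparing the two continuum solutions.

The first solution has period $2\pi/(2M+1)$, so its Fourier coefficients at $\pm1$ vanish. For the linearization about $Ae^{iA^2t}$, only the modes $\pm1$ grow exponentially, with rate $\lambda=\sqrt{2A^2-1}$. Duhamel's formula in $H^1$ bounds the nonlinear correction to the second solution by $C\delta^2e^{2\lambda t}$, as long as $\delta e^{\lambda t}$ is small. Its coefficients at $\pm1$ therefore reach a fixed size at a time $t\simeq|\log h|$. At that time, one of the two errors is bounded below independently of $h$.
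\end{proof}

\subsection{The time exponent}

\begin{proposition}\label{sharp}
For either sign, there are a smooth $u_0$ of arbitrarily small mass and a constant $c>0$ with the following property. For every large $t$, some $a$ with values in $\{0,\pm1\}$ satisfies
\[
\lim_{h\to0}h^{-2}\|e_h(t)\|\ge ct^2.
\]
In particular, \eqref{bound} fails with any $p<2$ when $s-\rho\ge4$.
\end{proposition}

\begin{proof}
Near zero, NLS has analytic Birkhoff coordinates, which are tangent to the Fourier transform and preserve smoothness \cite{GK,KLTZ}. Restrict them to the modes $|n|\le1$. This gives smooth solutions $W(I,\theta+t\omega(I))$, where
\[
W(I,\theta)=\sum_{|n|\le1}\sqrt{I_n}\,e^{i(nx-\theta_n)}+O_{H^1}(|I|),\qquad
\omega_n(I)=n^2+\mu\Bigl(2\sum_jI_j-I_n\Bigr)+O(|I|^2).
\]
The second expansion is the fourth-order normal form; see also \cite{KP}.

For small $I$, the matrix $\partial_I\omega$ is invertible. Fix a small $I$, with comparable positive entries, such that the three frequencies are rationally independent. The function $H(I,\theta)=\frac14\int|W|^4dx$ has a nonzero Fourier coefficient at $e^{i(2\theta_0-\theta_1-\theta_{-1})}$. Hence $\partial_{\theta_0}H\not\equiv0$.

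Let $w(t')=W(I,t'\omega)$ and $u_0=w(0)$. Choose $\dot I$ so that $(\partial_I\omega)\dot I$ is the unit vector of the mode $0$. Then
\[
v(t')=(\partial_IW)\dot I+(t'-t)\,\partial_{\theta_0}W
\]
is a tangent solution along $w$, and $\|v(t)\|\lesssim1$. Moreover, $\jp{|w|^2w,v}=(t'-t)\partial_{\theta_0}H+O(1)$. By equidistribution, $\int_0^t|\jp{|w|^2w,v}|\,dt'\gtrsim t^2$ for large $t$. So there is a measurable set $E\subseteq[0,t]$ with
\begin{equation}\label{E}
\Bigl|\int_E\jp{|w|^2w,v}\,dt'\Bigr|\gtrsim t^2.
\end{equation}

By Theorem~\ref{main}, $U\to u$ in every Sobolev space, uniformly on $[0,t]$. Dividing \eqref{voc} by $h^2$ and using \eqref{gauge}, we find that $h^{-2}\mathcal G_a(t)e_h(t)$ converges to
\[
g_a=\frac1{24}D\Phi_t[u_0]u_0''+\frac1{12}\int_0^tD\Phi_{t-t'}[w(t')]\bigl(i(\partial_x-ia(t'))^4w(t')\bigr)dt'.
\]
Taking a second difference in $a$ gives
\[
g_{\mathbf 1_E}+g_{-\mathbf 1_E}-2g_0=\int_ED\Phi_{t-t'}[w(t')]\Bigl(-iw_{xx}+\frac i6w\Bigr)dt'.
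\]
Here $-iw_{xx}=-w_t-i\mu|w|^2w$, and both $w_t$ and $iw$ are bounded tangent solutions. Pair the identity with $iv(t)$ and use that the flow is symplectic. The result is $-\mu\int_E\jp{|w|^2w,v}\,dt'+O(t)$. By \eqref{E}, one of the three potentials satisfies $\|g_a\|\gtrsim t^2$.
\end{proof}

\section{Conclusion}

For the focusing equation, uniform polynomial approximation on a mass ball holds exactly when the ball contains no modulationally unstable plane wave. Above that mass, it persists on an open dense set of data. Neither sign requires Fourier filtering. The best time exponent remains undetermined for $s<4$ and for $\rho>0$.

\end{document}
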